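\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[A Short Proof of Rapid Mixing of HMC]{A Short Proof of Rapid Mixing of Hamiltonian Monte Carlo on Strongly Log-Concave Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Mangoubi and Smith on the Wasserstein contraction, relaxation time and total variation mixing of ideal Hamiltonian Monte Carlo (HMC) for strongly log-concave targets. One comparison with a harmonic oscillator gives the contraction, and an iteration of H\"older's inequality, combined with conservation of energy, gives the other two conclusions. The proof also yields more than the original theorem: the contraction factor and spectral gap are exactly those of the worst Gaussian target, and the total variation bound needs no assumption on third derivatives.
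\end{abstract}

\maketitle

\section{Introduction}

Hamiltonian Monte Carlo (HMC) samples from a density $\pi\propto e^{-U}$ on $\R^d$ by repeatedly giving a particle a random momentum and letting it move in the potential $U$ for a time $T$ \cite{DKPR,Neal}. Many analyses of the algorithm start from the \emph{ideal} chain, in which this motion is computed exactly.

The basic result on the ideal chain is Theorem 1 of Mangoubi and Smith \cite{MS}. Suppose that the Hessian of $U$ has eigenvalues in $[m_2,M_2]$. Their theorem says that the chain contracts every Wasserstein distance at a dimension-free rate, that its relaxation time is dimension-free, and that, if the third derivative of $U$ is bounded, it mixes rapidly in total variation from any starting point. The shortest route to these three conclusions that we know of in the literature combines three separate arguments: the differential inequalities of Chen and Vempala \cite{CV}, Ollivier's spectral gap bound \cite{Ollivier}, and the one-shot coupling of Bou-Rabee and Eberle \cite{BE}. The last of these controls how a Jacobian of the flow varies with the initial condition, which is where third derivatives enter.

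In this paper we prove all three conclusions, in a stronger form, from three short lemmas. Table \ref{table:compare} compares the resulting bounds.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
 & Largest $T$ & Contraction factor & Total variation bound uses \\
\hline
\cite{MS} & $\sqrt{m_2}/(2\sqrt2\,M_2)$ & $1-m_2T^2/8$ & three derivatives of $U$ \\
\hline
\cite{CV}, with \cite{BE} & $1/(2\sqrt{M_2})$ & $(1-m_2T^2/4)^{1/2}$ & three derivatives of $U$ \\
\hline
This paper & $3/(2\sqrt{M_2})$ & $\cos(\sqrt{m_2}\,T)$, sharp & two derivatives of $U$ \\
\hline
\end{tabular}
\medskip
\caption{Bounds for ideal HMC. The second column gives the range of the contraction bound.}
\label{table:compare}
\end{table}

The proof has two ideas. The first is to treat the dynamics as a perturbation of the \emph{stiffest} admissible harmonic oscillator, rather than of free motion. For a quarter of a period this oscillator propagates errors through a nonnegative kernel. The triangle inequality then gives a scalar integral inequality, which the \emph{softest} admissible oscillator satisfies with equality.

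The second is to avoid comparing the transition densities from two nearby points. Conservation of energy bounds the density after one step by a constant multiple of $\pi$. The constant is exponential in $d$, but a reversible chain with an almost surely contracting coupling is hypercontractive, and this removes the constant at the cost of its iterated logarithm. Hypercontractivity also gives the spectral gap. We never differentiate the flow with respect to its initial condition, and we use no bootstrap argument, drift condition or minorization.

\subsection{Preliminary Notation}

We follow the notation of \cite{MS}. In particular $U'=\nabla U$, and $\|\cdot\|$ is the Euclidean norm.

\subsubsection{Distributions and Mixing}

For probability measures $\mu,\nu$ on $\R^d$, set $\|\mu-\nu\|_{\TV}=\sup_A(\mu(A)-\nu(A))$, where $A$ ranges over Borel sets. For $1\le k\le\infty$, let $W_k(\mu,\nu)$ be the infimum of the $L^k$ norm of $\|X-Y\|$ over all couplings $X\sim\mu$, $Y\sim\nu$. We write $\|f\|_k$ for the norm of $L^k(\pi)$ and $\langle f,g\rangle=\int fg\dd\pi$.

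A transition kernel $K$ acts on functions by $Kf(x)=\int f(y)K(x,\mathrm{d}y)$. It is \emph{reversible} if $\langle Kf,g\rangle=\langle f,Kg\rangle$ for all bounded measurable $f,g$. In that case $\pi$ is stationary, and Jensen's inequality gives $\|Kf\|_k\le\|f\|_k$. The \emph{relaxation time} is $\tau_{\mathrm{rel}}(K)=1/(1-\lambda_*)$, where $\lambda_*$ is the norm of $K$ on the mean-zero functions in $L^2(\pi)$. Every spectral value of $K$ other than $1$ has modulus at most $\lambda_*$, so upper bounds on $\tau_{\mathrm{rel}}$ also hold with the spectral definition used in \cite{MS}.

\subsubsection{Ideal HMC Dynamics}

Hamilton's equations for the energy $U(q)+\frac12\|p\|^2$ are
\begin{equation}\label{eq:ham}
\dot q_s=p_s,\qquad \dot p_s=-U'(q_s).
\end{equation}
Let $\cQ^x_T(p)$ be the position $q_T$ of the solution with $(q_0,p_0)=(x,p)$. The ideal HMC chain is
\[
X_{i+1}=\cQ_T^{X_i}(\mathbf p_i),
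\]
where $\mathbf p_0,\mathbf p_1,\ldots$ are independent standard Gaussian vectors. From now on $K$ denotes its transition kernel.

The kernel $K$ is reversible \cite{Neal}. Indeed, $(q_0,p_0)\mapsto(q_T,-p_T)$ is an involution that preserves both energy and volume. It therefore preserves the product of $\pi$ and the standard Gaussian, and under this measure $(q_0,q_T)$ and $(q_T,q_0)$ have the same law. (Volume preservation is Liouville's theorem. It extends from smooth $U$ to $U$ with Lipschitz gradient by mollification, since the flows converge uniformly.)

\subsection{Assumptions for Ideal HMC Dynamics}

The following assumption is in force throughout.

\begin{assumption}[Strong Convexity and Smoothness]\label{ass:convex}
The potential $U$ is twice differentiable, and for some constants $0<m_2\le M_2<\infty$ its Hessian has eigenvalues in $[m_2,M_2]$ at every point of $\R^d$. Its minimum is $U(0)=0$.
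\end{assumption}

The last condition is only a normalization. It gives
\begin{equation}\label{eq:quad}
\tfrac12m_2\|x\|^2\le U(x)\le\tfrac12M_2\|x\|^2 .
\end{equation}

\subsection{Main Results for Ideal HMC Dynamics}

\begin{thm}[Mixing at the Gaussian Rate]\label{thm:main}
Let Assumption \ref{ass:convex} hold, let $0<T\le\frac{3}{2\sqrt{M_2}}$, and set $\rho=\cos(\sqrt{m_2}\,T)\in(0,1)$. Then for all $x,y\in\R^d$, all $1\le k\le\infty$ and all integers $t\ge1$,
\begin{align}
W_k(K(x,\cdot),K(y,\cdot))&\le\rho\,\|x-y\|,\label{eq:mainW}\\
\tau_{\mathrm{rel}}(K)&\le\frac1{1-\rho},\label{eq:mainGap}\\
\|K^t(x,\cdot)-\pi\|_{\TV}&\le\rho^{\,t-1}\Big(1+U(x)+d\log\frac{4}{\sqrt{m_2}\,T}\Big).\label{eq:mainTV}
\end{align}
\end{thm}

\begin{remark}[Sharpness]
If $U(x)=\frac12m_2\|x\|^2$, then $K(x,\cdot)$ is Gaussian with mean $\rho x$ and a covariance that does not depend on $x$. Equality then holds in \eqref{eq:mainW} and \eqref{eq:mainGap}, for every allowed $T$.
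\end{remark}

Theorem \ref{thm:main} contains the theorem of Mangoubi and Smith. We state the latter in its original form, with its original constants.

\begin{thm}[Theorem 1 of \cite{MS}]\label{thm:MS}
Let Assumption \ref{ass:convex} hold, and set $T=\frac{\sqrt{m_2}}{2\sqrt2\,M_2}$ and $\kappa=\frac{m_2^2}{64M_2^2}$. Then for all $x,y\in\R^d$ and $k\in\mathbb N$,
\begin{equation}\label{eq:MS12}
W_k(K(x,\cdot),K(y,\cdot))\le(1-\kappa)\|x-y\|,\qquad \tau_{\mathrm{rel}}(K)\le\kappa^{-1}.
\end{equation}
Moreover, let $M_3\ge0$ and
\begin{equation}\label{eq:delta}
0\le\delta\le\min\Big(\sqrt{\frac{m_2}{M_2}},\ d^{-3/2},\ \frac{\sqrt{m_2M_2}}{M_3d},\ \frac{dM_3}{M_2^2}\Big),
\end{equation}
with the convention $1/0=\infty$. Then for all $x\in\R^d$ and $t\in\mathbb N$,
\begin{equation}\label{eq:MS3}
\|K^t(x,\cdot)-\pi\|_{\TV}\le25^{-\lfloor\kappa t/100\rfloor}+e^{-\kappa\delta t/2}\,e^{\|x\|+\frac{d}{4m_2}}.
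\end{equation}
\end{thm}

Both theorems are proved in Section \ref{sec:proofs}. In \cite{MS}, the number $M_3$ must bound the third derivative of $U$, and $\delta$ is of the order of the minimum in \eqref{eq:delta}. The explicit value chosen in Section 3 of that paper satisfies \eqref{eq:delta}. Here $M_3$ is arbitrary.

\subsection{Literature Review}

Quantitative bounds for HMC through couplings with a shared momentum go back to Seiler, Rubinstein-Salzedo and Holmes \cite{SRH}, and the dimension-free contraction is due to \cite{MS}. We use the same coupling. The relaxation time was improved to order $(M_2/m_2)^{3/2}$ in \cite{LSV}, and to the optimal order $M_2/m_2$ by Chen and Vempala \cite{CV}. Their proof first confines the distance between two trajectories to a fixed range. It then differentiates the squared distance twice and controls the difference of momenta by co-coercivity of the gradient. Lemma \ref{lem:compare} replaces these steps. Its tools, variation of constants and comparison for a positive Volterra operator, are classical.

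For total variation, \cite{MS} estimates the overlap of nearby transition densities and applies a drift and minorization theorem. Bou-Rabee and Eberle \cite{BE} give a cleaner overlap bound, which also covers the discretized chain, and \cite{BMW} treats relative entropy and R\'enyi divergences by related couplings. Monmarch\'e \cite{Monmarche} proves entropic decay for ideal HMC from initial laws of finite Fisher information, together with a separate regularization estimate. For random integration times, \cite{MSWW} proves accelerated decay from initial laws of finite entropy. Our Lemma \ref{lem:warm} plays the role of the Gaussian ``feasible start'' of \cite{DCWY}. To our knowledge, the sharp factor $\cos(\sqrt{m_2}\,T)$ for non-Gaussian targets and the bound \eqref{eq:mainTV} under Assumption \ref{ass:convex} alone are new.

The closest precedents for Lemma \ref{lem:hyper} are the works of Caputo, M\"unch and Salez \cite{CMS} and Caputo and Salez \cite{CS}. They deduce entropy contraction from contracting couplings, on finite spaces and, under a regularity hypothesis, on general spaces. We take from them the key idea of following the Lipschitz constant of $\log f$ under a nonlinear map built from the kernel. Lemma \ref{lem:hyper} is an $L^k$ counterpart of their result. The map we iterate is Boyd's power method for operator norms \cite{Boyd}, which Gautier, Hein and Tudisco \cite{GHT} analyze by a contraction argument and apply to log-Sobolev constants. The exponents in the lemma are those of Nelson's Gaussian inequality \cite{Nelson}, and the use of hypercontractivity to bound mixing times is standard \cite{DSC}. None of these results is used as an input below.

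\subsection{Paper Overview}

Section \ref{sec:tech} proves the three lemmas. Section \ref{sec:proofs} deduces Theorem \ref{thm:main} and checks that it implies Theorem \ref{thm:MS}. Section \ref{sec:disc} describes the limits of the argument.

\section{Technical Results}\label{sec:tech}

Throughout this section $a=\sqrt{m_2}$, $b=\sqrt{M_2}$ and $0<bT\le\frac32$. Thus $\sin(bs)$ and $\cos(bs)$ are nonnegative for $s\in[0,T]$.

\subsection{ODE Comparison}

Let $q^{(1)}_s,q^{(2)}_s$ be the positions of two solutions of \eqref{eq:ham}. Write $z_s=q^{(2)}_s-q^{(1)}_s$, $u=z_0$ and $v=\dot z_0$. For $\omega>0$ set
\[
h_\omega(s)=\|u\|\cos(\omega s)+\|v\|\,\frac{\sin(\omega s)}{\omega}.
\]

\begin{lemma}[Comparison with Two Oscillators]\label{lem:compare}
For $s\in[0,T]$,
\[
\|z_s\|\le h_a(s)\qquad\text{and}\qquad
\Big\|z_s-u\cos(bs)-v\,\frac{\sin(bs)}{b}\Big\|\le h_a(s)-h_b(s).
\]
\end{lemma}

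\begin{proof}
The map $F(q)=b^2q-U'(q)$ has a symmetric derivative with eigenvalues in $[0,b^2-a^2]$, so it is $(b^2-a^2)$-Lipschitz. For continuous $f\colon[0,T]\to\R$ define
\[
(Gf)(s)=(b^2-a^2)\int_0^s\frac{\sin(b(s-\sigma))}{b}\,f(\sigma)\dd\sigma .
\]
The kernel of $G$ is nonnegative, and $(G1)(s)=(1-a^2/b^2)(1-\cos(bs))\le1-a^2/b^2$. Since $\ddot z+b^2z=F(q^{(2)})-F(q^{(1)})$, variation of constants gives
\begin{equation}\label{eq:duhamel}
\Big\|z_s-u\cos(bs)-v\,\frac{\sin(bs)}{b}\Big\|\le(G\|z\|)(s),
\end{equation}
and hence $\|z\|\le h_b+G\|z\|$. The same formula, applied to $\ddot h_a+b^2h_a=(b^2-a^2)h_a$, gives $h_a=h_b+Gh_a$.

Therefore $w=\|z\|-h_a$ satisfies $w\le Gw$. As $w(0)=0$, its maximum over $[0,T]$ satisfies $0\le\max w\le(1-a^2/b^2)\max w$, and so is zero. This proves the first bound. The second follows from \eqref{eq:duhamel} and $G\|z\|\le Gh_a=h_a-h_b$.
\end{proof}

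\subsection{Contraction for Strongly Log-Concave Targets}

\begin{corollary}[Contraction in Position, Expansion in Momentum]\label{cor:flow}
For all $x,y,p,p'\in\R^d$,
\begin{align}
\|\cQ^x_T(p)-\cQ^y_T(p)\|&\le\cos(aT)\,\|x-y\|,\label{eq:contract}\\
\|\cQ^x_T(p)-\cQ^x_T(p')\|&\ge\tfrac14T\,\|p-p'\|.\label{eq:expand}
\end{align}
\end{corollary}

\begin{proof}
Inequality \eqref{eq:contract} is the first bound of Lemma \ref{lem:compare} with $v=0$. When $u=0$, the second bound gives
\[
\|z_T\|\ge\Big(\frac{2\sin(bT)}{b}-\frac{\sin(aT)}{a}\Big)\|v\|\ge\Big(\frac54T-T\Big)\|v\|,
\]
because $\sin\theta\ge\theta-\theta^3/6\ge\frac58\theta$ for $\theta\in[0,\frac32]$.
\end{proof}

\subsection{Bounds Leading to Total Variation Mixing}

We use the standard fact that an $L$-Lipschitz map from a subset of $\R^d$ to $\R^d$ multiplies outer Lebesgue measure by at most $L^d$ \cite[Section 2.4]{EG}.

\begin{lemma}[One Step Gives a Warm Start]\label{lem:warm}
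For every $x\in\R^d$ and every Borel set $A$,
\[
K(x,A)\le B(x)\,\pi(A),\qquad\text{where } B(x)=e^{U(x)}\Big(\frac4{aT}\Big)^d\ge1.
\]
\end{lemma}

\begin{proof}
Write $\cQ=\cQ^x_T$. By \eqref{eq:expand}, $\cQ$ is injective and its inverse is $(4/T)$-Lipschitz on its image. Hence $\int f(\cQ(p))\dd p\le(4/T)^d\int f(y)\dd y$ for indicators of Borel sets, and so for all Borel $f\ge0$. Conservation of energy gives $U(\cQ(p))\le U(x)+\frac12\|p\|^2$. With $c=\int e^{-\|p\|^2/2}\dd p$, we get
\begin{align*}
K(x,A)&=\frac1c\int\one_A(\cQ(p))\,e^{-\|p\|^2/2}\dd p\\
&\le\frac{e^{U(x)}}c\int\one_A(\cQ(p))\,e^{-U(\cQ(p))}\dd p
\le\frac{e^{U(x)}}c\Big(\frac4T\Big)^d\int_Ae^{-U(y)}\dd y .
\end{align*}
Finally, $\int_Ae^{-U}=\pi(A)\int e^{-U}\le c\,a^{-d}\,\pi(A)$ by \eqref{eq:quad}.
\end{proof}

Let $\mathcal F$ be the class of bounded functions $f\colon\R^d\to(0,\infty)$ for which $\log f$ is Lipschitz. For $f\in\mathcal F$, let $\ell(f)$ be the Lipschitz constant of $\log f$.

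\begin{lemma}[Contraction Implies Hypercontractivity]\label{lem:hyper}
Let $P$ be a reversible transition kernel and let $0<\gamma\le1$. Suppose that for all $x,y\in\R^d$ there is a coupling $X\sim P(x,\cdot)$, $Y\sim P(y,\cdot)$ with $\|X-Y\|\le\gamma\|x-y\|$ almost surely. Then
\[
\|Pf\|_{1+1/\gamma}\le\|f\|_{1+\gamma}\qquad\text{for all }f\in\mathcal F .
\]
\end{lemma}

\begin{proof}
Fix $r>\gamma$, and set $R(f)=\|Pf\|_{1+1/r}/\|f\|_{1+r}$. Given $f\in\mathcal F$, let $g=(Pf)^{1/r}$. We show that passing from $f$ to $g$ makes the function flatter without decreasing $R$.

Taking expectations in $f(X)\le e^{\gamma\ell(f)\|x-y\|}f(Y)$ shows that $\ell(Pf)\le\gamma\,\ell(f)$. Thus $g\in\mathcal F$ and $\ell(g)\le(\gamma/r)\,\ell(f)$. The exponents $1+r$ and $1+1/r$ are conjugate, and $g^{1+r}=(Pf)^{1+1/r}$, so H\"older's inequality is an equality for the pair $Pf,g$. Reversibility and H\"older's inequality now give
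\[
\|Pf\|_{1+1/r}\,\|g\|_{1+r}=\langle Pf,g\rangle=\langle f,Pg\rangle\le\|f\|_{1+r}\,\|Pg\|_{1+1/r},
\]
which says that $R(f)\le R(g)$.

Iterating, we obtain $f_n\in\mathcal F$ with $R(f)\le R(f_n)$ and $\ell_n:=\ell(f_n)\to0$. Since $f_n(x)/f_n(0)$ lies between $e^{-\ell_n\|x\|}$ and $e^{\ell_n\|x\|}$,
\[
R(f)\le R(f_n)\le\frac{\|f_n\|_{1+1/r}}{\|f_n\|_{1+r}}
\le\frac{\big\|e^{\ell_n\|\cdot\|}\big\|_{1+1/r}}{\big\|e^{-\ell_n\|\cdot\|}\big\|_{1+r}}\longrightarrow1 .
\]
The limit holds by dominated convergence, since $\pi$ has Gaussian tails by \eqref{eq:quad}. So $R(f)\le1$, and letting $r\downarrow\gamma$ finishes the proof.
\end{proof}

\section{Proofs of Main Results for Ideal HMC Dynamics}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Contraction.} Run two chains from $x$ and $y$ with the same momenta. By \eqref{eq:contract}, after $n$ steps they are within distance $\rho^n\|x-y\|$. The case $n=1$ is \eqref{eq:mainW}. It also follows that Lemma \ref{lem:hyper} applies to $P=K^n$ with $\gamma=\rho^n$, for every $n\ge0$.

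\emph{Relaxation time.} If $g$ is bounded with mean zero and $k\ge1$, Taylor expansion gives
\[
\|1+\epsilon g\|_k=1+\tfrac12(k-1)\epsilon^2\|g\|_2^2+O(\epsilon^3)\qquad(\epsilon\to0).
\]
If $g$ is also Lipschitz, then $1+\epsilon g\in\mathcal F$ for small $\epsilon$, and Lemma \ref{lem:hyper} gives $\|1+\epsilon Kg\|_{1+1/\rho}\le\|1+\epsilon g\|_{1+\rho}$. Comparing the terms of order $\epsilon^2$ yields $\|Kg\|_2\le\rho\|g\|_2$. Such $g$ are dense among the mean-zero functions in $L^2(\pi)$, which proves \eqref{eq:mainGap}.

\emph{Total variation.} Let $P=K^{t-1}$, $\gamma=\rho^{t-1}$ and $B=B(x)$. By inner regularity it suffices to bound $\alpha-\pi(A)$, where $A$ is closed and $\alpha=K^t(x,A)>0$. The functions $e^{-j\operatorname{dist}(\cdot,A)}$ belong to $\mathcal F$ and decrease to $\one_A$ as $j\to\infty$. Lemma \ref{lem:hyper} therefore gives $\|P\one_A\|_{1+1/\gamma}\le\pi(A)^{1/(1+\gamma)}$. By Jensen's inequality and Lemma \ref{lem:warm},
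\[
\alpha^{1+1/\gamma}\le\int(P\one_A)(y)^{1+1/\gamma}K(x,\mathrm dy)
\le B\,\|P\one_A\|_{1+1/\gamma}^{1+1/\gamma}\le B\,\pi(A)^{1/\gamma}.
\]
Hence $\pi(A)\ge\alpha(\alpha/B)^\gamma\ge\alpha\big(1-\gamma\log(B/\alpha)\big)$, and so
\[
\alpha-\pi(A)\le\gamma\big(\alpha\log(1/\alpha)+\alpha\log B\big)\le\gamma\,(1+\log B).
\]
This is \eqref{eq:mainTV}.
\end{proof}

It remains to compare constants with \cite{MS}.

\begin{proof}[Proof of Theorem \ref{thm:MS}]
Here $\sqrt{M_2}\,T\le\frac1{2\sqrt2}$, so Theorem \ref{thm:main} applies. Also $m_2T^2=8\kappa\le\frac18$, so
\[
\rho=\cos\sqrt{8\kappa}\le e^{-4\kappa}\le1-\kappa .
\]
This gives \eqref{eq:MS12}.

For \eqref{eq:MS3}, write $\theta=\kappa t$ and $E=25^{-\lfloor\theta/100\rfloor}$. We may assume that the right side of \eqref{eq:MS3} is less than $1$. Then $\theta\ge100$, and $e^{\|x\|-\delta\theta/2}\ge1+\|x\|-\delta\theta/2$ shows that
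\begin{equation}\label{eq:nontrivial}
E\,(1+\|x\|)\le E+\|x\|<\delta\theta/2 .
\end{equation}
In particular $\delta>0$. The last two entries in \eqref{eq:delta} have product at most $1/M_2$. Thus $M_2\le\delta^{-2}$, $M_2/m_2\le\delta^{-2}$ and $d\le\delta^{-1}$. Consequently $U(x)\le\|x\|^2/(2\delta^2)$ and
\[
d\log\frac4{\sqrt{m_2}\,T}=d\log\frac{8\sqrt2\,M_2}{m_2}\le\frac1\delta\log\frac{12}{\delta^2}\le\frac3{\delta^2}.
\]
By \eqref{eq:nontrivial}, the bracket in \eqref{eq:mainTV} is therefore at most $4(1+\|x\|)^2/\delta^2\le\theta^2/E^2$. Since $\rho^{t-1}\le e^{-4(\theta-\kappa)}\le e^{-3\theta}$ and $e^{-\theta}\le25^{-3\theta/100}\le E^3$, we conclude that
\[
\|K^t(x,\cdot)-\pi\|_{\TV}\le\frac{\theta^2e^{-3\theta}}{E^2}\le\frac{e^{-\theta}}{E^2}\le E. \qedhere
\]
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Regularity}
The Hessian was used only to obtain \eqref{eq:quad} and to show that the map $F$ in Lemma \ref{lem:compare} is $(M_2-m_2)$-Lipschitz. Both facts hold whenever $U$ is $m_2$-strongly convex with an $M_2$-Lipschitz gradient; for the second, apply \cite[Theorem 2.1.5]{Nesterov} to $\frac12M_2\|q\|^2-U(q)$. Theorem \ref{thm:main} therefore holds for all such potentials.

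\subsection{Numerical Integrators}
The other theorems of \cite{MS} concern numerical integrators and targets that are log-concave only in the bulk, and we do not reprove them. Inequality \eqref{eq:contract} implies the deterministic contraction estimate on which they are built. Our total variation argument, however, uses exact conservation of energy and reversibility with respect to $\pi$. It would be interesting to find an equally short argument for the unadjusted leapfrog chain.

\subsection{Longer Integration Times}
For Gaussian targets, the contraction factor $\cos(\sqrt{m_2}\,T)$ remains valid until $(\sqrt{m_2}+\sqrt{M_2})T$ reaches a half period of the cosine. This is beyond the range of Theorem \ref{thm:main}. We do not know whether \eqref{eq:contract} holds over this whole range for every potential satisfying Assumption \ref{ass:convex}.

\end{document}
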